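\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\lab}{\mathrm{lab}}

\title{No Polynomial-Size Coresets for Integer Projective Clustering:\\ From Approximate Zeros to Space Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how far the input to a projective clustering problem can be compressed. Arbitrary real inputs have no small coresets, and the standard remedy is to assume bounded integer coordinates. The published coresets for that setting have size exponential in the dimension of the flats, whereas polynomial size suffices for a single flat. We prove that polynomial size is impossible already for two hyperplanes in $\R^d$. Let $A(d)=2^{\sqrt{\log\log d}/100}$. The following hold for every $\ell_z$ cost, even when a quasi-polynomial approximation factor is allowed.
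\begin{itemize}
\item For coresets: there is a set of at least $d^{A(d)}$ points in $\{0,1\}^d$ from which no point can be dropped. Any sketch of the cost needs $\Omega(d^{A(d)})$ bits.
\item For the optimal cost: a one-pass, insertion-only streaming algorithm needs $\Omega(d^{A(d)})$ bits to estimate the optimum on integer points with $\poly(d)$-bit coordinates.
\item For mixture models: the same coreset and sketch bounds hold for mixtures of two linear regressions and for mixtures of two Gaussians of arbitrary shape.
\end{itemize}
The proof builds two real polynomials of sublinear degree such that, at every vertex of the Boolean cube but one, the first is nearly zero or the second is exactly zero. The Alon--F\"uredi theorem forbids this when both kinds of zero are exact.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

A coreset replaces a dataset by a small weighted set on which every candidate solution has nearly the same cost \cite{AHV05}. The sensitivity framework \cite{LS10,FL11} gives a general way to find one. The \emph{sensitivity} of a point is the largest share of the total cost that it pays in any solution, and sampling in proportion to sensitivities yields a coreset whose size is governed by their sum. For $k$-means, $k$-median and subspace approximation, this sum is polynomial in the number of centers or in the dimension of the subspace \cite{LS10,VX12}. Charikar and Waingarten \cite{CW25} showed that such bounds also control the effect of a Johnson--Lindenstrauss transform on the optimal cost.

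This paper concerns the common generalization of these problems, \emph{projective clustering}, in which the data is fitted by $k$ affine subspaces (flats) of dimension $j$. The results of \cite{CW25} cover $k=1$ and $j\le 1$. They stop there because, for $k=j=2$, Har-Peled \cite{H04} found inputs with no small coresets. His inputs use exponentially large coordinates. Following Edwards and Varadarajan \cite{EV05}, later work therefore assumes integer coordinates of magnitude at most $\Delta$ \cite{VX12,FSS20,TWZBF22}. The best published size bound that we know is $(j\log(d\Delta))^{O(jk)}$, up to factors depending on the accuracy and on $\log n$ \cite{TWZBF22}. It is exponential in $j$ even for two flats.

\begin{quote}
\textbf{Main Question}: For a fixed number of flats, does integer projective clustering admit coresets, sketches, or streaming algorithms of size $\poly(j,d,\log\Delta,\log n)$?
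\end{quote}

There is a good reason to expect a positive answer. A union of two hyperplanes is the zero set of a quadratic polynomial, so $O(d^2)$ input points determine which pairs of hyperplanes fit the data \emph{exactly} (see Appendix~\ref{sec:exact}). We show that the answer is nevertheless negative.

\subsection{Our Contribution}

In $(k,j)$-projective clustering, a candidate solution $c$ is a collection of $k$ flats of dimension $j$ in $\R^d$. We write $\dist(x,c)$ for the Euclidean distance from $x$ to their union. For $z\ge1$, the cost of a dataset $X$ is
\[ \cost_z(X,c)=\Big(\sum_{x\in X}\dist(x,c)^z\Big)^{1/z}. \]
Our hard instances have $k=2$ and $j=d-1$, and we call this case \emph{two-hyperplane clustering}.

\textbf{Our Results.} Throughout, logarithms are in base two and
\[ A(d)=2^{\sqrt{\log\log d}/100}. \]
This exponent eventually exceeds every fixed power of $\log\log d$. The constant $100$ has not been optimized.

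\begin{theorem}[Main Result---Informal (see Theorems~\ref{thm:coreset} and~\ref{thm:stream})]\label{thm:main}
Fix $z\ge1$ and $C\ge1$, let $d$ be large, and allow approximation factor $2^{(\log d)^C}$. There is an $n\ge d^{A(d)}$ such that the following hold for two-hyperplane clustering in $\R^d$.
\begin{itemize}
\item \emph{Coresets:} some set $X$ of $n$ points in $\{0,1\}^d$ has total sensitivity at least $n/2$, and no weighted proper subset of $X$ is a coreset. Coresets made of arbitrary points of $\R^d$ need size $\Omega(n/(d\log n))$ on some subset of $X$.
\item \emph{Sketches:} any data structure that estimates the cost of a given solution needs $\Omega(n)$ bits on subsets of $X$.
\item \emph{Streams:} any one-pass algorithm that estimates the optimal cost needs $\Omega(n)$ bits on streams of $O(n)$ integer points with $\poly(d)$-bit coordinates.
\end{itemize}
\end{theorem}

In terms of $n$, the dimension is $n^{o(1)}$, the approximation factor may exceed every polynomial in $n$, and yet the space is $\Omega(n)$. The first two items also apply to any $k\ge2$ and to $j$-flats in any ambient dimension above $j$: take $d=j+1$, pad with zero coordinates, and repeat a flat. In Section~\ref{sec:mixture} we derive the corresponding bounds for mixed linear regression and Gaussian mixtures.

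\begin{figure}[h]
\centering
\begin{tabular}{|l||c|c|c|}
\hline
 & One hyperplane & \multicolumn{2}{c|}{Two hyperplanes} \\
Quantity & Upper bound & New lower bound & Prior lower bound \\
\hline
Total sensitivity & $d+1$ & $\Omega(d^{A(d)})$ & polynomial \\
Coreset size & $\poly(d)$ & $d^{A(d)}$ & polynomial \\
Streaming space (bits) & $\poly(d)$ & $\Omega(d^{A(d)})$ & polynomial \\
\hline
\end{tabular}
\caption{Bounds for $z=2$, a constant approximation factor, and $\log(n\Delta)\le\poly(d)$. The last column describes all the earlier lower bounds we are aware of in this regime.}
\end{figure}

\textbf{All Solutions versus the Optimum.} A coreset has to answer every query, including solutions that are far from optimal, and the solutions used in the first two items are of that kind. One might therefore hope that the obstruction disappears when only the optimum matters. The third item rules this out for streams. By appending $4d$ points, we turn any one of our hard queries into an essentially forced solution.

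\textbf{Reducing Coordinates versus Reducing Points.} For $z=2$, projective clustering is a constrained low-rank approximation problem, so a random projection to $O(k(j+1)/\eps^2)$ dimensions preserves its optimal cost \cite{CEMMP15}. Thus the number of coordinates can be made polynomial in $k$ and $j$, while by Theorem~\ref{thm:main} the number of points in a coreset cannot, even for Boolean data. Our theorem is not a lower bound on target dimension, since the method of \cite{CW25} pays only for the logarithm of the coreset size. It also does not determine the optimal coreset size: a large gap remains between $j^{A(j)}$ and the upper bound quoted above.

\subsection{Related Work}

\paragraph{Coresets.} For one flat and fixed $z$, the total sensitivity is polynomial in $j$ \cite{VX12}, and nearly optimal coresets for subspace approximation are known \cite{LMW26}. For several flats and integer inputs, the coresets of \cite{EV05} are exponential in $d$. The exponential dependence was moved from $d$ to $j$ in \cite{VX12,FSS20,TWZBF22}. Li, Wang and Woodruff \cite{LWW21} proved a lower bound of $\tilde\Omega(kj/\eps^2)$ bits. For the maximum-distance objective with factor $1+\eps$, exponential size in $d$ is needed even for one center \cite{AHV05}, but that obstruction disappears for fixed $z$ or for a $\poly(d)$ factor. For Gaussian mixtures, coresets of size polynomial in $d$ exist when the covariances are well conditioned \cite{LFKF18}. Feldman, Kfir and Wu \cite{FKW19} handle arbitrary shapes on integer data by reducing to projective clustering, at a size exponential in $d$.

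\paragraph{Polynomials on the Cube.} Alon and F\"uredi \cite{AF93} showed that a polynomial vanishing on all but exactly one vertex of $\{0,1\}^w$ has degree at least $w$. Two polynomials over \emph{different} fields can share the same vertices with degree $O(\sqrt w)$ \cite{BBR94}. This fact underlies the Ramsey graphs of \cite{FW81,A98,G00}, as explained by Gopalan \cite{G14}. Our Theorem~\ref{thm:cover} is a quantitatively weaker analogue in which both polynomials are real, and our passage from polynomials to point sets is the usual one from that literature. The proof uses two standard tools from the study of approximate degree: symmetrization \cite{MP69}, in the histogram form of Ambainis \cite{A05}, and dual polynomials (see \cite{BT22}). The idea of concealing large weights from low-degree polynomials behind pseudorandom fibers is inspired by Sherstov's hard halfspaces \cite{S21}.

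\subsection{Organization}

Section~\ref{sec:overview} outlines the argument, and Section~\ref{sec:prelim} fixes definitions. Section~\ref{sec:cover} constructs the two polynomials and is the core of the paper. We apply them to coresets and sketches in Section~\ref{sec:coreset}, to the optimal cost in Section~\ref{sec:stream}, and to mixture models in Section~\ref{sec:mixture}.

\section{Overview of Techniques}\label{sec:overview}

We want a large dataset in which every point is \emph{isolated} by some solution, meaning that the point pays far more than all the others together. Our dataset is the image of the cube $\{0,1\}^w$ under the map listing all monomials of degree at most $\theta w$. It has $n=2^w$ points, and its dimension is $n^{o(1)}$ if $\theta=o(1)$. Hyperplanes correspond to low-degree polynomials, and by symmetry it is enough to isolate the origin. So we seek polynomials $P$ and $Q$ of degree $o(w)$ with
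\begin{equation}\label{eq:goal}
P(0)=Q(0)=1,\qquad\text{and}\qquad |P(y)|\le\eta\ \text{ or }\ Q(y)=0\quad\text{for every }y\neq0,
\end{equation}
where $\eta\ll 2^{-w}$.

If $\eta=0$, then $PQ$ is the indicator of the origin, which forces $\deg P+\deg Q\ge w$. If $\eta>0$, this argument fails when $Q$ is enormous at the points where $P$ is tiny. We produce that behavior in three steps.

\begin{enumerate}
\item On a smaller cube $\{0,1\}^g$, we find a set $Z$ that is easy to separate from the origin approximately and hard to separate exactly. A polynomial $P$ of degree $O(\sqrt g)$ is $1$ at the origin and doubly exponentially small on $Z$. In contrast, any polynomial of degree at most $g/32$ that vanishes on $Z$ also vanishes at the origin.
\item By duality, the second property gives a polynomial $Q$ of degree at most $31g/32$ that is $1$ at the origin and zero outside $Z\cup\{0\}$. The pair $(P,Q)$ satisfies (\ref{eq:goal}) and beats the Alon--F\"uredi bound by a constant factor.
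\item We compose the pair along a $g$-ary tree, gaining the constant factor at every level.
\end{enumerate}

\paragraph{Where the Small Values Come From.} We divide the $g$ variables into blocks and give each block a label in $\{0,\dots,M\}$, where $M$ is exponential in the block length. Label $i\ge1$ has weight $(-1/2)^{i-1}$, and $P$ is one minus the total weight. One block with label $i$ cancels two blocks with label $i+1$, and a block with label $M$ has almost no weight. This gives $M$ linearly independent ways of changing the label histogram while barely changing $P$, and each uses at most three blocks. The near-zeros of $P$ thus contain a full-dimensional lattice simplex of histograms, and no nonzero low-degree polynomial vanishes on such a simplex. The labels are syndromes of a code, so a polynomial must spend a constant fraction of a block's variables to learn anything about its label.

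\paragraph{Large Values and How to Contain Them.} Substituting $Q$ into itself is delicate, because its output is huge whenever its input lies in $Z$. Passing such an output to $P$ would destroy the smallness of $P$. We therefore treat the two polynomials differently. Each copy of $Q$ reads the outputs of the copies below it, which is cheap but sometimes wrong. Each copy of $P$ reads the exact ORs of the subtrees below it, which is affordable because $P$ has very low degree. Whenever a copy of $Q$ errs, some copy of $P$ is tiny, and all other copies of $P$ stay bounded.

\section{Preliminaries}\label{sec:prelim}

We identify a real function on $\{0,1\}^w$ with its multilinear polynomial. Its degree equals the largest $|S|$ for which $\chi_S(y)=(-1)^{\sum_{i\in S}y_i}$ appears in its Fourier expansion. Degrees at most add under products and at most multiply under substitution.

Consider any problem in which a point $x$ pays $f(x,c)\ge0$ under a solution $c$. For a set $S$ with weights $\omega\colon S\to\R_{\ge0}$, let $\cost_z((S,\omega),c)=(\sum_{x\in S}\omega(x)f(x,c)^z)^{1/z}$, with unit weights if none are given. An \emph{$\alpha$-approximation} of $v\geq 0$ is a number in $[v/\alpha,\alpha v]$.

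\begin{definition}[Coresets, Sketches and Sensitivity]
A weighted set is an \emph{$\alpha$-coreset} of $X$ if its cost is an $\alpha$-approximation of $\cost_z(X,c)$ for every $c$. An \emph{$\alpha$-sketch} is a randomized encoding of datasets as bit strings from which, for each fixed $X$ and $c$, an $\alpha$-approximation of $\cost_z(X,c)$ can be recovered with probability at least $2/3$. The \emph{total sensitivity} of $X$ is $\sum_{x\in X}\sup_c f(x,c)^z/\cost_z(X,c)^z$, where the supremum is over solutions of positive cost.
\end{definition}

\begin{definition}[Isolation]
Points $x_1,\dots,x_n$ are \emph{$\Gamma$-isolated} by solutions $c_1,\dots,c_n$ at scale $\rho>0$ if $f(x_i,c_i)\ge\rho$ for all $i$, and $f(x_{i'},c_i)\le\rho/\Gamma$ for all $i'\ne i$.
\end{definition}

In the \textsc{Index} problem, Alice holds $I\subseteq[n]$ and sends one message to Bob, who holds $i\in[n]$ and must decide whether $i\in I$. Every protocol with success probability $2/3$ sends $\Omega(n)$ bits, even with shared randomness \cite{KNR99}.

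\begin{lemma}\label{lem:isolation}
Suppose $X=\{x_1,\dots,x_n\}$ is $\Gamma$-isolated, where $\Gamma\ge8\alpha^2n^2$ and $\alpha\geq 1$. Then $X$ has total sensitivity at least $n/2$, no weighted proper subset of $X$ is an $\alpha$-coreset, and every $\alpha$-sketch for the subsets of $X$ uses $\Omega(n)$ bits.
\end{lemma}

\begin{proof}
We have $\cost_z(X,c_i)^z\le(1+n/\Gamma^z)f(x_i,c_i)^z\le2f(x_i,c_i)^z$, so each point has sensitivity at least $1/2$. By the same inequality, a weighted subset that is an $\alpha$-coreset gives each point weight at most $2\alpha^z$. If it omits $x_i$, its cost on $c_i$ is at most $(2n)^{1/z}\alpha\rho/\Gamma<\rho/\alpha$, which is a contradiction.

For $I\subseteq[n]$, let $X_I=\{x_i:i\in I\}$. Then
\begin{equation}\label{eq:dichotomy}
\cost_z(X_I,c_i)\ge\rho\ \text{ if } i\in I,\qquad\text{and}\qquad \cost_z(X_I,c_i)\le n\rho/\Gamma\ \text{ if } i\notin I.
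\end{equation}
The two bounds differ by a factor larger than $\alpha^2$, so sending a sketch of $X_I$ solves \textsc{Index}.
\end{proof}

\section{Covering the Cube with Two Real Polynomials}\label{sec:cover}

All of our lower bounds rest on the following statement.

\begin{theorem}[Two-Polynomial Cover]\label{thm:cover}
For every fixed $C\ge1$ and all sufficiently large $w$, there are $P^*,Q^*\colon\{0,1\}^w\to\R$ of degree at most
\[ 3w\cdot2^{-0.015\sqrt{\log w}} \]
such that $P^*(0)=Q^*(0)=1$, and every $y\neq0$ satisfies $|P^*(y)|\le2^{-w^C}$ or $Q^*(y)=0$.
\end{theorem}

\subsection{The Gadget}

Fix an integer $m\ge2$, and set
\[ M=2^m-1,\qquad N=3m+1,\qquad g=8mN\le32m^2. \]
We view $y\in\{0,1\}^g$ as $N$ blocks of $8m$ bits.

\begin{lemma}[Labels]\label{lem:labels}
There is a linear surjection $\lab\colon\F_2^{8m}\to\F_2^m$ such that, for a uniformly random element of any fiber of $\lab$, any $2m$ coordinates are independent uniform bits.
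\end{lemma}

\begin{proof}
Choose a uniformly random $m\times8m$ matrix over $\F_2$. By Hoeffding's inequality, a fixed nontrivial combination of its rows has Hamming weight at most $2m$ with probability at most $e^{-m}$. Since $2^me^{-m}<1$, some matrix has no such combination, and we let $\lab$ be the map it defines. For any set $S$ of $2m$ coordinates, the rows of this matrix and the coordinate functionals in $S$ are linearly independent. Hence $(\lab(\xi),\xi_S)$ is uniform when $\xi\in\F_2^{8m}$ is uniform, which gives both claims.
\end{proof}

Number the elements of $\F_2^m$ as $0,1,\dots,M$, with the zero vector numbered $0$. For $y\in\{0,1\}^g$ and $i\in[M]$, let $h_i(y)$ be the number of blocks with label $i$. We call $h(y)=(h_1(y),\dots,h_M(y))$ the \emph{histogram} of $y$. The origin has histogram $0$, and every vector in $\Z_{\ge0}^M$ with sum at most $N$ is the histogram of some $y$.

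Let $e_1,\dots,e_M$ be the standard basis of $\R^M$, and define
\[ r_i=e_i+2e_{i+1}\quad(1\le i<M),\qquad r_M=e_M. \]
These vectors form a triangular system, so they are a basis of $\R^M$.

\begin{definition}[The Polynomial $P$ and the Set $Z$]
Let $\Sigma=\{\lambda\in\Z_{\ge0}^M:\sum_i\lambda_i\le m\}$, and define
\[ P(y)=1-\sum_{i=1}^M\Big(-\frac12\Big)^{i-1}h_i(y),\qquad
Z=\Big\{y\in\{0,1\}^g:\ h(y)=e_1+\sum_{i=1}^M\lambda_ir_i\text{ for some }\lambda\in\Sigma\Big\}. \]
\end{definition}

For $\lambda\in\Sigma$, the vector $e_1+\sum_i\lambda_ir_i$ has nonnegative integer entries with sum between $1$ and $3m+1=N$. So every such vector is the histogram of a point of $Z$, and $0\notin Z$.

\subsection{Easy Direction: Approximate Vanishing Is Cheap}

\begin{lemma}\label{lem:P}
We have $P(0)=1$ and $\deg P\le g/N$. Moreover, $|P|\le N$ on $\{0,1\}^g$, and $|P|\le N2^{-M}$ on $Z$.
\end{lemma}

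\begin{proof}
Since $h(0)=0$, we have $P(0)=1$. The function $1-P$ is a sum of $N$ terms, each depending on one block and lying in $[-1/2,1]$. This gives the degree bound and $|P|\le N$. The linear form $h\mapsto\sum_i(-1/2)^{i-1}h_i$ is $1$ on $e_1$ and $0$ on $r_1,\dots,r_{M-1}$. So on $Z$ we have $|P|=\lambda_M2^{-(M-1)}\le2m2^{-M}\le N2^{-M}$.
\end{proof}

\subsection{Hard Direction: Exact Vanishing Is Expensive}

\begin{lemma}[Symmetrization]\label{lem:sym}
Let $G\colon\{0,1\}^g\to\R$ have degree at most $2m^2$. There is a polynomial $F\colon\R^M\to\R$ of total degree at most $m$ such that, for uniformly random $y$ and every histogram $h$,
\[ F(h)=\E\big[G(y)\mid h(y)=h\big]. \]
\end{lemma}

\begin{proof}
By linearity we may assume that $G$ is a monomial. Let $J\subseteq[N]$ be the set of blocks containing more than $2m$ of its variables, so that $|J|\le m$. Condition first on the vector $v\in\{0,\dots,M\}^N$ of all block labels. The blocks are then independent, and each is uniform in its fiber. By Lemma~\ref{lem:labels}, a block outside $J$ contributes a factor to the expectation that does not depend on its label. Hence $\E[G\mid v]$ depends only on $v_J$, and is a linear combination of indicators of events $\{v_J=a\}$.

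All fibers have the same size. So, conditioned on $h(y)=h$, the vector $v$ is a uniformly random arrangement of the labels prescribed by $h$. Put $h_0=N-\sum_{i\ge1}h_i$, let $\kappa_i$ be the number of occurrences of label $i$ in $a$, and write $(t)_\kappa=t(t-1)\cdots(t-\kappa+1)$. Then
\[ \Pr\big[v_J=a\mid h(y)=h\big]=\frac{\prod_{i=0}^M(h_i)_{\kappa_i}}{(N)_{|J|}}, \]
which is a polynomial in $h_1,\dots,h_M$ of degree at most $\sum_i\kappa_i=|J|\le m$.
\end{proof}

\begin{lemma}\label{lem:exact}
If $R\colon\{0,1\}^g\to\R$ has degree at most $m^2$ and vanishes on $Z$, then $R(0)=0$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:sym} to $G=R^2$, and let $\tilde F(\lambda)=F(e_1+\sum_i\lambda_ir_i)$ for $\lambda\in\R^M$. This polynomial has degree at most $m$ and vanishes on $\Sigma$. Expand it in the binomial basis:
\[ \tilde F(\lambda)=\sum_{\mu\in\Sigma}\gamma_\mu\prod_{i=1}^M\binom{\lambda_i}{\mu_i}. \]
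If some coefficient were nonzero, a coordinatewise minimal $\mu$ with $\gamma_\mu\ne0$ would satisfy $\tilde F(\mu)=\gamma_\mu\neq0$. So $\tilde F$ is identically zero. Because $r_1,\dots,r_M$ is a basis, $F$ is identically zero as well. In particular $\E[R(y)^2\mid h(y)=0]=F(0)=0$. The origin has histogram $0$, so $R(0)=0$.
\end{proof}

\subsection{A Constant-Factor Saving}

\begin{corollary}\label{cor:Q}
There is a function $Q\colon\{0,1\}^g\to\R$ of degree at most $31g/32$ such that $Q(0)=1$ and $Q(y)=0$ for all $y\notin Z\cup\{0\}$.
\end{corollary}

\begin{proof}
Consider the space of polynomials of degree at most $m^2$. By Lemma~\ref{lem:exact}, evaluation at $0$ vanishes on the common kernel of the evaluations at points of $Z$, so it is a linear combination of them. Equivalently, there is a function $\phi$ supported on $Z\cup\{0\}$ with $\phi(0)=1$ and $\sum_y\phi(y)R(y)=0$ whenever $\deg R\le m^2$. The Fourier expansion of $\phi$ therefore contains only characters $\chi_S$ with $|S|>m^2$.

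Let $Q=\chi_{[g]}\cdot\phi$. It has the same support as $\phi$, and $Q(0)=1$. Multiplication by $\chi_{[g]}$ replaces each $S$ by its complement, so $\deg Q<g-m^2\le31g/32$.
\end{proof}

\subsection{Improving the Saving}

\begin{lemma}[Composition]\label{lem:compose}
Let $\ell\ge1$, and let $W$ be a positive multiple of $g^\ell$. There are $P^*,Q^*\colon\{0,1\}^W\to\R$ with
\[ P^*(0)=Q^*(0)=1,\qquad\deg P^*\le\frac{\ell}{N}\,W,\qquad\deg Q^*\le\Big(\frac{31}{32}\Big)^\ell W, \]
such that every $y\ne0$ satisfies $|P^*(y)|\le N^W2^{-M}$ or $Q^*(y)=0$.
\end{lemma}

\begin{proof}
Place the $W$ variables at the leaves of $W/g^\ell$ complete $g$-ary trees of height $\ell$. For a node $\nu$, let $o_\nu(y)\in\{0,1\}$ be the OR of the variables in its subtree. If $\nu$ is internal, with children $\nu_1,\dots,\nu_g$, its \emph{pattern} is
\[ \pi_\nu(y)=\big(o_{\nu_1}(y),\dots,o_{\nu_g}(y)\big)\in\{0,1\}^g. \]
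Define $q_\nu=1-y_\nu$ at a leaf, and $q_\nu=Q(1-q_{\nu_1},\dots,1-q_{\nu_g})$ at an internal node. Here $Q$ is evaluated as a multilinear polynomial, so its arguments need not be Boolean. Let
\[ P^*(y)=\prod_{\nu\text{ internal}}P(\pi_\nu(y)),\qquad Q^*(y)=\prod_{\nu\text{ root}}q_\nu(y). \]
At the origin every pattern is $0$ and every $q_\nu$ is $1$, so $P^*(0)=Q^*(0)=1$.

We next bound the degrees. There are $W/g^i$ nodes at height $i\in[\ell]$. For each of them, the entries of $\pi_\nu$ have degree $g^{i-1}$, so $P(\pi_\nu)$ has degree at most $g^i/N$ by Lemma~\ref{lem:P}. Each height thus contributes at most $W/N$ to $\deg P^*$. By Corollary~\ref{cor:Q} and induction, $\deg q_\nu\le(31g/32)^i$ at height $i$, and summing over the roots bounds $\deg Q^*$.

Finally, fix $y\ne0$. There are two cases.
\begin{itemize}
\item Some pattern $\pi_\nu(y)$ lies in $Z$. By Lemma~\ref{lem:P}, that factor of $P^*(y)$ has absolute value at most $N2^{-M}$, and every other factor has absolute value at most $N$. There are fewer than $W$ internal nodes, so $|P^*(y)|\le N^W2^{-M}$.
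\item No pattern lies in $Z$. We claim that $q_\nu(y)=1-o_\nu(y)$ at every node. This holds at the leaves. If it holds at the children of $\nu$, then $q_\nu(y)=Q(\pi_\nu(y))$. By Corollary~\ref{cor:Q}, this is $1$ if $\pi_\nu(y)=0$ and is $0$ otherwise, which proves the claim. Since $y\neq0$, some root has $o_\nu(y)=1$, and so $Q^*(y)=0$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Let $\ell=\lfloor\sqrt{\log w}/3\rfloor$ and $m=2^\ell$. Then $g^\ell\le(32\cdot4^\ell)^\ell\le2^{7\ell^2}\le w$, so there is a multiple $W$ of $g^\ell$ in $[w,2w]$. Apply Lemma~\ref{lem:compose} and set the last $W-w$ variables to zero. Since $\ell/N\le\ell/(3\cdot2^\ell)\le(31/32)^\ell$ and $\log(32/31)>0.045$, both degrees are at most
\[ 2w\,(31/32)^\ell\le3w\cdot2^{-0.015\sqrt{\log w}}. \]
Moreover $m/\log w\to\infty$, so $M=2^m-1$ grows faster than every power of $w$. As $N\leq w$, we conclude that $N^W2^{-M}\le2^{-w^C}$ for large $w$.
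\end{proof}

\section{Coresets and Sketches for Two Hyperplanes}\label{sec:coreset}

For the rest of the paper, fix $z\ge1$ and $C\ge1$, let $d$ be sufficiently large, and set
\begin{equation}\label{eq:params}
w=\lceil A(d)\log d\rceil,\qquad n=2^w\ge d^{A(d)},\qquad\alpha=2^{(\log d)^C},\qquad\Gamma=2^{\lceil(\log d)^{C+1}\rceil}.
\end{equation}
Since $w=(\log d)^{1+o(1)}$, we have $\Gamma\ge8\alpha^2n^2$. Also, $\Gamma$ eventually exceeds every fixed polynomial in $d$, and $\log\Gamma\le d$.

\begin{theorem}[Coreset and Sketch Lower Bound]\label{thm:coreset}
There is a set $X\subseteq\{0,1\}^d$ of $n$ points such that, for two-hyperplane clustering with $\ell_z$ cost:
\begin{enumerate}
\item $X$ has total sensitivity at least $n/2$, and no weighted proper subset of $X$ is an $\alpha$-coreset.
\item Every $\alpha$-sketch for the subsets of $X$ uses $\Omega(n)$ bits.
\item For some subset of $X$, every $\alpha$-coreset has at least $n/(d\log(8n+1))$ points, even if these may lie anywhere in $\R^d$.
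\end{enumerate}
\end{theorem}

\subsection{From Polynomials to Hyperplanes}

\begin{lemma}\label{lem:vectors}
There are points $x_1,\dots,x_n\in\{0,1\}^{d-1}$ and rational vectors $u_i,v_i\in\R^{d-1}$ with $\poly(d)$ bits each, such that for all $i'\neq i$,
\[ \langle u_i,x_i\rangle=\langle v_i,x_i\rangle=1\qquad\text{and}\qquad\min\big\{|\langle u_i,x_{i'}\rangle|,\ |\langle v_i,x_{i'}\rangle|\big\}\le\frac1{2\Gamma}. \]
\end{lemma}

\begin{proof}
Take $P^*$ and $Q^*$ from Theorem~\ref{thm:cover} with constant $C+2$, and note that $2^{-w^{C+2}}\le1/(2\Gamma)$. Since $w\ge\log d$, their degrees are at most $\theta w$, where $\theta=3A(d)^{-3/2}$. The number of multilinear monomials of degree at most $\theta w$ is at most $(e/\theta)^{\theta w}$. This is $d^{o(1)}\le d-1$, because $\theta\log(e/\theta)=o(1/A(d))$.

Identify $[n]$ with $\{0,1\}^w$. For $s\in\{0,1\}^w$, let $x_s$ list the values of these monomials at $s$, padded with zeros. For fixed $t$, the map $s\mapsto s\oplus t$ replaces some variables $s_a$ by $1-s_a$, which does not increase degrees. So there are coefficient vectors $u_t$ and $v_t$ with
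\[ \langle u_t,x_s\rangle=P^*(s\oplus t)\qquad\text{and}\qquad\langle v_t,x_s\rangle=Q^*(s\oplus t)\qquad\text{for all }s. \]
These satisfy the required relations.

To bound the bit lengths, fix $t$, and for each $s\ne t$ keep one of the two bounds $|\langle u_t,x_s\rangle|\le1/(2\Gamma)$ and $|\langle v_t,x_s\rangle|\le1/(2\Gamma)$ that holds. With the two equalities, these constraints define a nonempty polyhedron of valid pairs $(u_t,v_t)$. A minimal face of this polyhedron is an affine subspace given by at most $2d$ of the constraints as equations, each with $O(d)$ bits. By Cramer's rule, it contains a rational point with $\poly(d)$ bits.
\end{proof}

The norms of $u_i$ and $v_i$ may be very different, so the inner products are not yet proportional to distances. One extra coordinate corrects this. From now on, we regard each $x_i$ as a point of $\{0,1\}^d$ with last coordinate $0$.

\begin{lemma}\label{lem:hyperplanes}
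The points $x_1,\dots,x_n$ are $\Gamma$-isolated by solutions $c_1,\dots,c_n$, each consisting of two distinct hyperplanes through the origin whose normals are rational with $\poly(d)$ bits. The scale is $\rho=1/(2\Lambda)$ for a positive integer $\Lambda\le2^{\poly(d)}$.
\end{lemma}

\begin{proof}
Let $\Lambda\le2^{\poly(d)}$ be an integer upper bound on all the norms $\|u_i\|_2$ and $\|v_i\|_2$. Let $c_i$ consist of the hyperplanes orthogonal to $(u_i,\Lambda)$ and $(v_i,-\Lambda)$. They are distinct, since $u_i=-v_i$ would contradict $\langle u_i,x_i\rangle=\langle v_i,x_i\rangle=1$. Both normals have length in $[\Lambda,2\Lambda]$. Lemma~\ref{lem:vectors} now gives $\dist(x_i,c_i)\ge1/(2\Lambda)$, and $\dist(x_{i'},c_i)\le1/(2\Gamma\Lambda)$ for $i'\ne i$.
\end{proof}

\subsection{Proof of the Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:coreset}]
Let $X=\{x_1,\dots,x_n\}$. The first two items follow from Lemmas~\ref{lem:isolation} and~\ref{lem:hyperplanes}.

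For the third, let $\mu\le n$ be the least number such that every $X_I$ has an $\alpha$-coreset with at most $\mu$ points. The hyperplanes in $c_1,\dots,c_n$ pass through the origin. So replacing a point $p$ of weight $\omega$ by the point $\omega^{1/z}p$ of weight $1$ leaves the costs of these solutions unchanged, and so does adding copies of the origin. We may thus assume that each $X_I$ is represented by exactly $\mu$ unweighted points.

Let $\tau=\rho/(\alpha n)$, and for $p\in\R^d$ let $I_p=\{i:\dist(p,c_i)\ge\tau\}$. We apply (\ref{eq:dichotomy}). If $i\in I$, the coreset has cost at least $\rho/\alpha$ on $c_i$, so one of its points is at distance at least $\tau$ from $c_i$. If $i\notin I$, all of its points are within $\alpha n\rho/\Gamma<\tau$ of $c_i$. Hence $I$ is the union of the sets $I_p$ over the $\mu$ points of its coreset.

The set $I_p$ is determined by the signs at $p$ of $4n$ fixed affine functions. An arrangement of $4n$ hyperplanes in $\R^d$ has at most $\sum_{a\le d}2^a\binom{4n}{a}\le(8n+1)^d$ faces, so there are at most this many sets $I_p$. Therefore $2^n\le(8n+1)^{d\mu}$.
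\end{proof}

\section{The Optimal Cost in a Stream}\label{sec:stream}

\begin{theorem}[Streaming Lower Bound]\label{thm:stream}
Consider insertion-only streams of at most $n+4d$ points of $\Z^d$ with $\poly(d)$-bit coordinates. Any one-pass randomized algorithm that outputs, with probability at least $2/3$, an $\alpha$-approximation of the optimal $\ell_z$ cost of two-hyperplane clustering uses $\Omega(n)$ bits of memory.
\end{theorem}

The optimum is taken over all pairs of affine hyperplanes. We first show that a few distant points force every cheap solution to be close to a prescribed one.

\subsection{Pinning a Solution}

\begin{lemma}\label{lem:pin}
Let $H_1\ne H_2$ be hyperplanes through the origin of $\R^d$ whose normals are rational with $\poly(d)$ bits. There is a set $B\subseteq(H_1\cup H_2)\cap\Z^d$ of at most $4d$ points, with $\poly(d)$ bits each, that has the following property. If $0\le r\le1$ and $c$ is a pair of affine hyperplanes with $\dist(p,c)\le r$ for all $p\in B$, then
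\[ \dist(x,H_1\cup H_2)\le\dist(x,c)+3r\qquad\text{for all }x\in[0,1]^d. \]
\end{lemma}

\begin{proof}
For $a\in\{1,2\}$, take a basis $b_1,\dots,b_{d-1}$ of $H_a$ made of integer vectors with $\poly(d)$ bits, and let $G_a=\{\sum_{i}t^ib_i:t=1,\dots,2d-1\}$. By the Vandermonde determinant, any $d$ points of $G_a$ affinely span $H_a$. By Cramer's rule, each point in the unit ball of $H_a$ is an affine combination of these $d$ points with coefficients of size $2^{\poly(d)}$. So there is a positive integer $K\le2^{\poly(d)}$ such that, for both values of $a$:
\begin{quote}
if an affine function $\psi$ satisfies $|\psi|\le r$ on $d$ points of $G_a$, then $|\psi(0)|\le Kr$ and $\psi$ is $Kr$-Lipschitz on $H_a$.
\end{quote}
Taking multiples of suitable basis vectors, choose integer points $p_1\in H_1$ and $p_2\in H_2$, with $\poly(d)$ bits, each at distance at least $2K+3$ from the other hyperplane. Let $L$ be the least integer that is at least $\max\{\sqrt d,\|p_1\|_2,\|p_2\|_2\}$, and set
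\[ B=(2KL\cdot G_1)\cup(2KL\cdot G_2)\cup\{p_1,p_2\}. \]

Now let $c$ and $r$ be as in the statement. For each $a$, one of the two hyperplanes of $c$ is within distance $r$ of $d$ points of $2KL\cdot G_a$. Call it $F_a$, and let $\psi_a(x)=\langle\xi_a,x\rangle+\beta_a$ be the signed distance to it, where $\|\xi_a\|_2=1$. Applying the property of $K$ to $x\mapsto\psi_a(2KLx)$ shows that $|\beta_a|\le Kr$, and that the projection of $\xi_a$ onto $H_a$ has length at most $r/(2L)$. Hence $\xi_a$ is within $r/L$ of a unit normal of $H_a$, and
\begin{equation}\label{eq:close}
\Big|\,|\psi_a(x)-\beta_a|-\dist(x,H_a)\,\Big|\le r\qquad\text{whenever }\|x\|_2\le L.
\end{equation}

At $x=p_1$, this gives $|\psi_1(p_1)|\le K+1$ and $|\psi_2(p_1)|\ge K+2$. So $F_1\ne F_2$, and these are the two hyperplanes of $c$. Since $\dist(p_1,c)\le r$, we must have $|\psi_1(p_1)|\le r$. Then (\ref{eq:close}) improves the bound on the offset to $|\beta_1|\le2r$. Symmetrically, $|\beta_2|\le2r$. A final use of (\ref{eq:close}) gives $\dist(x,H_a)\le\dist(x,F_a)+3r$ for all $x\in[0,1]^d$ and both $a$.
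\end{proof}

\subsection{The Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:stream}]
We use the algorithm to solve \textsc{Index}. Alice feeds it $X_I$ and sends its memory to Bob. Bob feeds it the set $B$ that Lemma~\ref{lem:pin} provides for the solution $c_i$ of Lemma~\ref{lem:hyperplanes}.
\begin{itemize}
\item Suppose $i\notin I$. The points of $B$ pay nothing under $c_i$, so by (\ref{eq:dichotomy}) the optimal cost is at most $n\rho/\Gamma$.
\item Suppose $i\in I$. Under a solution $c$ of cost $r\le1$, every input point pays at most $r$. Lemma~\ref{lem:pin} then gives $\rho\le\dist(x_i,c_i)\le\dist(x_i,c)+3r\le4r$. Since $\rho\le1$, the optimal cost is at least $\rho/4$.
\end{itemize}
The two bounds differ by a factor of $\Gamma/(4n)>\alpha^2$, so an $\alpha$-approximation tells Bob whether $i\in I$.
\end{proof}

\section{Mixture Models}\label{sec:mixture}

In \emph{mixed linear regression} with two components, a solution is a pair of vectors $(u,v)$, and a labeled example $(x,b)$ pays $\min\{|\langle u,x\rangle-b|,|\langle v,x\rangle-b|\}$.

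In \emph{Gaussian mixture fitting}, a solution is the density $\varphi$ of a mixture of two Gaussians, a point $x$ pays $-\ln\varphi(x)$, and $z=1$. As in \cite{FKW19}, we bound the eigenvalues of the covariances from below but not from above. We take the lower bound to be $1$, so that every point pays a nonnegative amount.

\begin{theorem}[Lower Bound for Mixtures]
For each of these two problems, there is a dataset of $n\ge d^{A(d)}$ points in dimension $d$ with total sensitivity at least $n/2$, such that no weighted proper subset is an $\alpha$-coreset and every $\alpha$-sketch for its subsets uses $\Omega(n)$ bits. The data is Boolean for regression. For Gaussian mixtures it lies in $\{0,\Delta\}^d$, for an integer $\Delta\le2^{\poly(d)}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:isolation}, it is enough to exhibit $\Gamma$-isolated datasets. For regression, Lemma~\ref{lem:vectors} says that the examples $(x_i,0)$ are $\Gamma$-isolated at scale $1$ by the pairs $(u_i,v_i)$.

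For Gaussian mixtures, let $\Delta=\Gamma/\rho=2\Lambda\Gamma$, and use the points $\Delta x_i$. To each hyperplane of $c_i$, associate the centered Gaussian with variance $1$ in the normal direction and variance $d\Delta^2$ in every direction within the hyperplane. Let $\varphi_i$ be the equal mixture of these two Gaussians. For $x\in\{0,1\}^d$, the formula for the density gives
\[ 0\le-\ln\varphi_i(\Delta x)-\frac{\Delta^2}{2}\dist(x,c_i)^2\le\ln2+\frac12+\frac d2\ln(2\pi d\Delta^2)\le\poly(d). \]
Under $\varphi_i$, the point $\Delta x_i$ therefore pays at least $\Gamma^2/2$, and every other point pays at most $1/2+\poly(d)\le\Gamma/2$.
\end{proof}

\appendix

\section{On exact fitting and very large approximation factors}\label{sec:exact}

We record the standard linear-algebra argument behind the expectation of polynomial size. It also shows that Theorem~\ref{thm:coreset} cannot hold for arbitrarily large approximation factors.

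\begin{lemma}
Every finite $X\subset\R^d$ has a subset $S$ of at most $\binom{d+2}{2}$ points such that any two hyperplanes covering $S$ also cover $X$. If $X\subseteq\{0,1\}^d$, then $S$ with unit weights is a $2^{O(d\log d)}$-coreset for two-hyperplane clustering.
\end{lemma}

\begin{proof}
Polynomials of degree at most two form a space of dimension $\binom{d+2}2$. So we can choose $S$ of at most this size such that every such polynomial vanishing on $S$ vanishes on $X$. Given a solution $c$, split $S$ into $S_1$ and $S_2$ according to the nearer hyperplane. Every $x\in X$ lies in the affine span of $S_1$ or of $S_2$, since otherwise a product of two affine functions would vanish on $S$ but not at $x$. This proves the first claim.

For Boolean data, Cramer's rule expresses $x$ as an affine combination of at most $d+1$ points from one of the two parts, with coefficients at most $(d+1)!$ in absolute value. Signed distance to a hyperplane is an affine function, so $\dist(x,c)\le(d+2)!\max_{p\in S}\dist(p,c)$. Since $|X|\le2^d$, we obtain $\cost_z(S,c)\le\cost_z(X,c)\le2^d(d+2)!\cdot\cost_z(S,c)$.
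\end{proof}

\end{document}
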